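\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\allowdisplaybreaks

\begin{document}
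\title[Two-sided bounds and expansions for entropic CLT]{Two-sided bounds and dimension-free expansions for high dimensional entropic CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By carrying the Johnson--Barron projection method to every level of the Hoeffding decomposition, we show that, under a Poincar\'e inequality, the score of a sum of independent random vectors is exponentially close to a polynomial, uniformly in the dimension. This yields matching upper and lower bounds for the relative entropy in terms of the cumulant tensors, and an expansion in powers of $1/n$ to all orders with a dimension-free remainder. As an application, we identify the number of summands at which the central limit theorem sets in for any given log-concave law on $\R^d$, up to a constant factor and an additive $O(\log d)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

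We call a random vector \emph{isotropic} if it has mean zero and identity covariance. For i.i.d.\ isotropic random vectors $X_1,X_2,\dots$ in $\R^d$, put
\[
Z_n:=\frac1{\sqrt n}\sum_{i=1}^nX_i .
\]
The letter $Z$ stands for a standard Gaussian vector of the appropriate dimension, and $p_X$ for the density of $X$. The entropic central limit theorem (CLT) of Barron \cite{Bar86} concerns the decay of $\Ent(Z_n\mid Z)$, where
\[
\Ent(X\mid Z):=\int p_X\log\frac{p_X}{p_Z}\dd x ,
\]
with the value $\infty$ if $X$ has no density. Its non-asymptotic theory rests on the Poincar\'e constant $C_P(X)$. This is the least $R$ such that $\Var g(X)\le R\,\E|\nabla g(X)|^2$ for all locally Lipschitz $g$.

Suppose that $C_P(X_1)\le R$. For $d=1$, a bound of order $(R/n)\Ent(X_1\mid Z)$ was proved in \cite{ABBN04,JB04}. In higher dimensions, entropy jumps for log-concave laws appear in \cite{BN12,Biz21}, and rates with explicit dependence on $d$ in \cite{CFP19,EMZ20}. Deng, Wang and Xu \cite{DWX26} adapted the projection method of \cite{JB04} to $\R^d$ and obtained
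\begin{equation}\label{eq:DWX}
\Ent(Z_n\mid Z)\le\frac{2dR}{2dR+n-1}\Ent(X_1\mid Z).
\end{equation}
For log-concave $X_1$, Maitre \cite{Mai26} then proved
\begin{equation}\label{eq:Mai}
\Ent(Z_n\mid Z)\le\frac Cn\min\bigl\{1+\log^2(ed)\Ent(X_1\mid Z),\ d\bigr\}.
\end{equation}

These upper bounds do not tell how large the entropy is for a given law, or how many summands that law needs. In a fixed dimension the answer is the expansion of Bobkov, Chistyakov and G\"otze \cite{BCG13} in powers of $1/n$; see \cite{BCG14} for the Fisher information on the line. That expansion comes from local limit theorems, and its remainder is not explicit in $d$ or in the law of $X_1$. The present paper answers both questions in high dimensions, even when $d$ is much larger than $n$.

We write $C$ for a universal constant whose value may change at each occurrence.

\subsection{Main results and comparison with existing bounds}
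A vector $X$ with $C_P(X)<\infty$ has exponential tails. Its cumulant tensors are
\[
\kappa_j(X):=\nabla^j\Lambda_X(0),\qquad\text{where }\Lambda_X(\theta):=\log\E e^{\theta\cdot X}.
\]
The Euclidean (Hilbert--Schmidt) norm of a tensor is denoted by $|\cdot|$. The relative score and the relative Fisher information of an isotropic $X$ are
\[
V_X:=\nabla\log p_X(X)+X,\qquad J(X):=\E|V_X|^2,
\]
with $J(X)=\infty$ unless $\sqrt{p_X}\in H^1$. Our first theorem allows summands with different laws and matrix weights.

\medskip
\noindent\textbf{Assumption (A).} The vectors $X_i\in\R^{d_i}$, $1\le i\le n$, are independent and isotropic, with $C_P(X_i)\le R$. The matrices $A_i\in\R^{d\times d_i}$ satisfy $\sum_iA_iA_i^\top=I_d$. We set
\[
S:=\sum_{i=1}^nA_iX_i,\qquad h:=\sqrt R\,\max_i\|A_i\|_\op .
\]

\begin{theorem}\label{thm:two}
Assume {\rm(A)}. Let $k\ge2$ be an integer with $\eps:=h\sqrt k\le1/100$. Then
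\begin{align*}
\Ent(S\mid Z)&\ge\sum_{j=3}^k(1-9\eps)^{j-2}\frac{|\kappa_j(S)|^2}{2\,j!},\\
\Ent(S\mid Z)&\le\sum_{j=3}^k(1+9\eps)^{j-2}\frac{|\kappa_j(S)|^2}{2\,j!}
+(100\eps)^{2k-2}\sum_{i=1}^n\|A_i\|_\op^2\Ent(X_i\mid Z).
\end{align*}
Both inequalities also hold with $J(\cdot)$ in place of $\Ent(\cdot\mid Z)$ and $(j-1)!$ in place of $2\,j!$.
\end{theorem}

For i.i.d.\ summands we abbreviate $\kappa_j:=\kappa_j(X_1)$. For $S=Z_n$ we have $\eps=\sqrt{Rk/n}$, and the theorem becomes
\begin{equation}\label{eq:iid}
\begin{split}
\sum_{j=3}^k\frac{|\kappa_j|^2}{2\,j!}\Bigl(\frac{1-9\eps}n\Bigr)^{j-2}&\le\Ent(Z_n\mid Z)\\
&\le\sum_{j=3}^k\frac{|\kappa_j|^2}{2\,j!}\Bigl(\frac{1+9\eps}n\Bigr)^{j-2}
+\Bigl(\frac{10^4Rk}n\Bigr)^{k-1}\Ent(X_1\mid Z).
\end{split}
\end{equation}
If $k$ is a small multiple of $n/R$, the factor in front of $\Ent(X_1\mid Z)$ is exponentially small in $n/R$. If $R\log(2+\Ent(X_1\mid Z))=o(n)$, we can choose $k$ so that both $\eps$ and the last term tend to zero. The entropy is then, up to $o(1)$, the cumulant sum evaluated at $(1+o(1))n$.

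Our second theorem is the complete expansion.

\begin{theorem}\label{thm:exp}
Let $X_1,X_2,\dots$ be i.i.d.\ isotropic vectors in $\R^d$ with $C_P(X_1)\le R$ and $\Ent(X_1\mid Z)<\infty$. There are numbers $c_1=|\kappa_3|^2/12$, $c_2,c_3,\dots$, given by polynomials in the cumulants of $X_1$, such that for all $n\ge1$ and $k\ge1$,
\[
\Bigl|\Ent(Z_n\mid Z)-\sum_{j=1}^{k-1}\frac{c_j}{n^j}\Bigr|\le\Bigl(\frac{CRk}n\Bigr)^k\Ent(X_1\mid Z).
\]
If $J(X_1)<\infty$, the same estimate holds for $J$, with other coefficients $\tilde c_j$.
\end{theorem}

The factor $k^k$ is optimal in every dimension, see Example \ref{ex:gamma}. The next two results locate the transition in the total variation distance $\TV$ and describe its shape.

\begin{corollary}\label{cor:size}
In the setting of Theorem \ref{thm:exp}, let
\[
k:=3+\bigl\lceil\log\bigl(1+\Ent(X_1\mid Z)\bigr)\bigr\rceil,\qquad
n_*:=\max_{3\le j\le k}\Bigl(\frac{|\kappa_j|^2}{j!}\Bigr)^{1/(j-2)}.
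\]
Then, for all $n\ge10^5Rk$,
\[
1-\frac{CRn}{n_*}\le\TV(Z_n,Z)\le C\sqrt{\frac{n_*+R}n}.
\]
\end{corollary}

\begin{corollary}\label{cor:profile}
Let $d$ and the law of $X_1$ depend on $n$, with $C_P(X_1)\le R$ and $\Ent(X_1\mid Z)\le n^K$ for fixed $R$ and $K$. If $\Phi$ is the standard normal distribution function, then
\[
\TV(Z_n,Z)=2\Phi\Bigl(\sqrt{\tfrac12\Ent(Z_n\mid Z)}\Bigr)-1+o(1),\qquad n\to\infty .
\]
\end{corollary}

\begin{remark}\label{rem:compare}
These statements relate to earlier work as follows.
\begin{enumerate}[label={\normalfont(\arabic*)},leftmargin=*]
\item Asymptotic expansions are unique, so the $c_j$ are the coefficients of \cite{BCG13}. That paper needs only moments and finite entropy. The Poincar\'e inequality is a stronger assumption, and in return the remainder is explicit and free of $d$.

\item Theorem \ref{thm:exp} with $k=1$ has no factor $d$, in contrast with \eqref{eq:DWX}. For log-concave laws it is the strengthening of \eqref{eq:Mai} proposed in \cite{Mai26}. Our main concern is with the higher orders and the lower bounds.

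\item If $X_1$ and $Z$ have the same moments up to order $k$, then \eqref{eq:iid} gives
\[
\Ent(Z_n\mid Z)\le(10^4Rk/n)^{k-1}\Ent(X_1\mid Z).
\]
For $k=3$, Fathi \cite{Fat18} obtained the bound $2R\sqrt{dJ(X_1)}/n$ from higher-order Stein kernels, and noted that it misses the expected rate.

\item Let $X_1$ be log-concave. Then $\Ent(X_1\mid Z)\le Cd$ by \cite{KL25}, and $C_P(X_1)\le C$ by the proofs of the Kannan--Lov\'asz--Simonovits conjecture in the preprints \cite{BKL26,BK26}. We use these two facts only to specialize our results. The remainder in Theorem \ref{thm:exp} becomes $d\,(Ck/n)^k$. For symmetric $X_1$ we get
\[
\Ent(Z_n\mid Z)=\frac{|\kappa_4|^2}{48n^2}+O\Bigl(\frac d{n^3}\Bigr),\qquad \Ent(Z_n\mid Z)\le\frac{Cd}{n^2}.
\]
So $n\gg\sqrt d$ summands suffice, and the cube shows that this is sharp. Corollary \ref{cor:size} applies to every log-concave law once $n\ge C\log(2d)$. In that range, $Z_n$ is nearly Gaussian if $n\gg1+n_*$, and its law is nearly singular to that of $Z$ if $n\ll n_*$.

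\item Bounds of first order for linear images of product measures are given in \cite{BG18}. Lower bounds for the Fisher information by polynomial test functions go back to \cite{Jar84}; see \cite{BRT26} for weighted sums on the line. Our upper bound shows that polynomials capture almost all of the information. For other summand laws, polynomials of low degree may fail to detect non-Gaussianity \cite{DK26}.
\end{enumerate}
\end{remark}

\subsection{Proof strategy}
Let $\cP_k$ be the space of polynomials on $\R^d$ of degree at most $k$. By the de Bruijn identity it is enough to treat $J$. The main step is Proposition \ref{prop:score}, which for $Z_n$ says that
\begin{equation}\label{eq:strategy}
\inf_{Q\in\cP_{k+1}}\E\bigl|V_{Z_n}-\nabla Q(Z_n)\bigr|^2\le\Bigl(\frac{10^4Rk}n\Bigr)^kJ(X_1).
\end{equation}
As in \cite{JB04,DWX26}, the score of a sum is the projection of an additive function. So \eqref{eq:strategy} follows if every gradient field orthogonal to $\nabla\cP_{k+1}$ has a very small additive part. To prove this, we tilt some of the summands exponentially and take Hoeffding components in the others. The Taylor coefficients in the tilt form a triangular array, which obeys a discrete maximum principle. The additive part sits at the vertex of the triangle, and the opposite side is controlled by the $L^2$ norm of the field. The symmetry of the Hessian keeps the dimension out of these estimates.

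It then remains to compute the projection of the score onto polynomials. An approximate Parseval identity gives Theorem \ref{thm:two}. Solving the projection equations as power series in $n^{-1/2}$ gives Theorem \ref{thm:exp}.

The Hoeffding decomposition was applied to Fisher information in \cite{MB07}. Iterating the Poincar\'e inequality, as in Lemma \ref{lem:appell}, is a known device; see \cite{Fat18}, and \cite{BK26} for the role of Appell polynomials.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the facts we need about Fisher information, the Hoeffding decomposition and Appell polynomials. Subsections \ref{sub:two} and \ref{sub:score} lead to \eqref{eq:strategy}. The two theorems are proved in Subsections \ref{sub:thm1} and \ref{sub:thm2}, and the corollaries in Subsection \ref{sub:cor}.

\section{Preliminaries}\label{sec:pre}

For a random tensor $U$ we write $\|U\|:=(\E|U|^2)^{1/2}$. The contraction of a tensor $T$ with a tensor $U$ over all indices of $U$ is $T[U]$. A smooth function is \emph{tame} if it and all its derivatives grow at most polynomially. An isotropic vector has $C_P\ge1$, so $\|A_i\|_\op\le h$ under (A).

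\subsection{Relative Fisher information and de Bruijn identity}\label{sub:fisher}
For an isotropic $X$ and an independent $Z$, let $X(t):=e^{-t}X+\sqrt{1-e^{-2t}}Z$. We use the following standard facts, see \cite{Bar86,JB04} and \cite[Section 2]{DWX26}. One has $C_P(X(t))\le C_P(X)$ and $\kappa_j(X(t))=e^{-jt}\kappa_j(X)$ for $j\ge3$. For $t>0$, the quantity $J(X(t))$ is finite and at most $J(X)$. By lower semicontinuity it tends to $J(X)$ as $t\downarrow0$. The de Bruijn identity is
\begin{equation}\label{eq:debruijn}
\Ent(X(t)\mid Z)=\int_t^\infty J(X(s))\dd s,\qquad t\ge0 .
\end{equation}
If $J(X)$ and $C_P(X)$ are finite and $g$ is tame, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[V_X\,g(X)]=\E[Xg(X)-\nabla g(X)].
\end{equation}
Under (A), the vector $S(t)$ has the law of $\sum_iA_iX_i(t)$, and the $X_i(t)$ again satisfy (A).

For $t>0$, the function $\log p_{X(t)}$ is tame. Indeed, it is $O(1+|x|^2)$, and its derivatives are polynomials in the conditional moments of $Z$ given $X(t)=x$. These moments grow polynomially, because $\E[e^{|Z|^2/2}\mid X(t)=x]$ is a constant multiple of $1/p_{X(t)}(x)$.

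\subsection{Hoeffding decomposition and Poincar\'e inequality}
Assume (A). Let $E_i$ denote integration over $X_i$, and let $D_i:=\mathrm{Id}-E_i$. For $B\subset\{1,\dots,n\}$, put
\[
E_B:=\prod_{i\in B}E_i,\qquad D_B:=\prod_{i\in B}D_i,\qquad\Pi_B:=D_BE_{B^c}.
\]
The $\Pi_B$ are mutually orthogonal projections in $L^2$ whose sum is the identity. The projection onto centered additive functions is $\Pi_{\rm add}:=\sum_i\Pi_{\{i\}}$. We write $B+i$ for $B\cup\{i\}$.

Let $g$ be a tame tensor-valued function of $X_1,\dots,X_n$, and let $\nabla_i$ be the derivative in $X_i$. Then
\begin{equation}\label{eq:lin}
\bigl\|D_ig-(E_i\nabla_ig)[X_i]\bigr\|\le\sqrt R\,\|D_i\nabla_ig\|,\qquad
\bigl\|E_i[g\otimes X_i]\bigr\|\le\|D_ig\|.
\end{equation}
The first inequality is the Poincar\'e inequality in $X_i$. The second is Bessel's inequality for the orthonormal coordinates of $X_i$.

\subsection{Appell polynomials and cumulants}
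We write formal power series as $F(\theta)=\sum_aF_a[\theta^{\otimes a}]$, with $F_a$ symmetric in the $a$ contracted indices. The coefficients of a product are sums of symmetrized tensor products. The symmetrization $\Sym$ does not increase the norm.

For a vector $Y$ with exponential tails, the Appell polynomials $e_{Y,r}$ are defined by
\[
\exp\bigl(\theta\cdot x-\Lambda_Y(\theta)\bigr)=\sum_{r\ge0}e_{Y,r}(x)[\theta^{\otimes r}].
\]
For $r\ge1$, a symmetric tensor $T$ of order $r$ and a polynomial $q$, the definition gives
\begin{equation}\label{eq:appell}
\E e_{Y,r}(Y)=0,\qquad\nabla\langle T,e_{Y,r}\rangle=T[e_{Y,r-1}],\qquad
q=\sum_{j\ge0}\langle\E\nabla^jq(Y),e_{Y,j}\rangle .
\end{equation}
If $Y$ is isotropic with finite $J(Y)$ and $C_P(Y)$, then \eqref{eq:ibp} shows that the tensors $\E[V_Y\otimes e_{Y,a}(Y)]$ are the coefficients of $\nabla\Lambda_Y(\theta)-\theta$. They vanish for $a=0,1$, and
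\begin{equation}\label{eq:scorecum}
\E[V_Y\otimes e_{Y,a}(Y)]=\frac{\kappa_{a+1}(Y)}{a!},\qquad a\ge2 .
\end{equation}
Under (A), put $e_{i,r}:=e_{A_iX_i,r}(A_iX_i)$ and $e_i(\theta):=\sum_re_{i,r}[\theta^{\otimes r}]$. Thus $e_{i,0}=1$ and $e_{i,1}=A_iX_i$.

\begin{lemma}\label{lem:appell}
Assume {\rm(A)}. For $r\ge1$ and square integrable tensors $g_i=g_i(X_i)$,
\[
\bigl|\E[g_i\otimes e_{i,r}]\bigr|\le h^r\|g_i\|,\qquad
\Bigl|\sum_i\E[g_i\otimes e_{i,r}]\Bigr|^2\le h^{2r-2}\sum_i\|g_i\|^2 .
\]
\end{lemma}

\begin{proof}
We have $C_P(A_iX_i)\le h^2$. Using \eqref{eq:appell} and the Poincar\'e inequality $r-1$ times, we get $\|\langle T,e_{i,r}\rangle\|\le h^{r-1}\|T[A_iX_i]\|$ for symmetric $T$. Moreover, $\|T[A_iX_i]\|\le h|T|$ and $\sum_i\|T[A_iX_i]\|^2=|T|^2$. Both claims follow by duality, applied to each entry of the $g_i$.
\end{proof}

\begin{lemma}\label{lem:cum}
Let $X$ be isotropic with $C_P(X)\le R$. For $r,l\ge1$, regard $\Psi_{r,l}:=\kappa_{r+l}(X)/(r!\,l!)$ as an operator from symmetric $l$-tensors to symmetric $r$-tensors. Then
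\[
\|\Psi_{r,l}\|_\op\le3(3\sqrt R)^{r+l-2},\qquad
\frac{|\kappa_{a+1}(X)|}{a!}\le R^{(a-1)/2}\sqrt{J(X)}\quad(a\ge2).
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:appell} with $n=1$, $A_1=I_d$ and $h=\sqrt R$. Together with \eqref{eq:scorecum}, it gives the second bound. For the first, note that the $\Psi_{r,l}$ are the coefficients of
\begin{equation}\label{eq:Psi}
\Psi(\theta,\eta):=\Lambda_X(\theta+\eta)-\Lambda_X(\theta)-\Lambda_X(\eta).
\end{equation}
The coefficients of $e^\Psi-1$ are the operators $\E[e_{X,r}(X)\otimes e_{X,l}(X)]$ with $r,l\ge1$, whose norms are at most $R^{(r+l-2)/2}$. The operator norm is submultiplicative under symmetrized tensor products. Expanding the logarithm, we obtain
\[
\sum_{r,l\ge1}\|\Psi_{r,l}\|_\op\,x^{r+l}\le-\log\Bigl(1-\frac{x^2}{(1-\sqrt Rx)^2}\Bigr).
\]
At $x=1/(3\sqrt R)$ the right-hand side is $-\log(1-\frac1{4R})\le\frac1{3R}$, and the first bound follows.
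\end{proof}

\section{Proof of the main results}

\subsection{Two consequences of the Poincar\'e inequality}\label{sub:two}
For a Gaussian vector one has $\|q(Z)\|^2=\sum_j|\E\nabla^jq(Z)|^2/j!$. We first show that $S$ almost satisfies this identity.

\begin{lemma}\label{lem:parseval}
Assume {\rm(A)} and $\eps=h\sqrt k\le1/100$. Every scalar or vector valued polynomial $q$ of degree at most $k$ satisfies
\[
\sum_{j=0}^k(1-2\eps)^{2j}\frac{|\E\nabla^jq(S)|^2}{j!}\le\|q(S)\|^2\le\sum_{j=0}^k(1+\eps)^{2j}\frac{|\E\nabla^jq(S)|^2}{j!}.
\]
The upper bound also holds when $S$ is replaced by a partial sum $\sum_{i\notin B}A_iX_i$.
\end{lemma}

\begin{proof}
Define $y_{l,j}\ge0$ by $y_{l,j}^2:=l!\sum_{|B|=l}\|\Pi_B\nabla^jq(S)\|^2$. Then
\[
y_{0,j}=|\E\nabla^jq(S)|,\qquad\|q(S)\|^2=\sum_l\frac{y_{l,0}^2}{l!},\qquad y_{l,j}=0\ \text{ if }l+j>k .
\]
For $i\notin B$, apply \eqref{eq:lin} to $g=D_BE_{(B+i)^c}\nabla^jq(S)$. This gives
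\[
\bigl\|\Pi_{B+i}\nabla^jq(S)-(\Pi_B\nabla^{j+1}q(S))[A_iX_i]\bigr\|\le h\,\|\Pi_{B+i}\nabla^{j+1}q(S)\|.
\]
Take $\ell^2$ norms over $(B,i)$, and use
\begin{equation}\label{eq:SigmaB}
(1-\eps^2)I_d\le\Sigma_B:=\sum_{i\notin B}A_iA_i^\top\le I_d\qquad\text{for }|B|\le k .
\end{equation}
The triangle inequality yields
\begin{equation}\label{eq:y}
y_{l+1,j}\le y_{l,j+1}+hy_{l+1,j+1},\qquad(1-\eps)y_{l,j+1}\le y_{l+1,j}+hy_{l+1,j+1}.
\end{equation}
The first inequality uses only $\Sigma_B\le I_d$, so it is valid for partial sums as well.

Iterating it gives $y_{l+1,j}\le\sum_{r\ge0}h^ry_{l,j+1+r}$, and then $y_{l,0}\le\sum_{j=l}^k\binom{j-1}{l-1}h^{j-l}y_{0,j}$ for $l\ge1$. Let $t>0$ and $p:=t/(t+\eps)$. Since $j!/l!\le k^{j-l}$,
\[
\frac{t^ly_{l,0}}{\sqrt{l!}}\le\sum_{j=l}^k\binom{j-1}{l-1}p^l(1-p)^{j-l}\,\frac{(t+\eps)^jy_{0,j}}{\sqrt{j!}}.
\]
The matrix with entries $\binom{j-1}{l-1}p^l(1-p)^{j-l}$ has row and column sums at most one. By Schur's test,
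\begin{equation}\label{eq:schur}
\sum_{l\ge0}\frac{t^{2l}y_{l,0}^2}{l!}\le\sum_{j\ge0}\frac{(t+\eps)^{2j}y_{0,j}^2}{j!}.
\end{equation}
The choice $t=1$ proves the upper bound. By the second inequality in \eqref{eq:y}, the array $\tilde y_{j,l}:=(1-\eps)^{-l}y_{l,j}$ satisfies the first. So \eqref{eq:schur} holds for $\tilde y$, and the choice $t=1-2\eps$ proves the lower bound.
\end{proof}

The next lemma replaces the projection inequality of \cite{JB04} and \cite[Lemma 3.1]{DWX26}. It is restricted to gradient fields, but no Fisher information appears in it.

\begin{lemma}\label{lem:pair}
Assume {\rm(A)}. Let $i\ne l$, let $\phi:\R^d\to\R$ be tame, and set $G:=(\nabla\phi)(A_iX_i+A_lX_l)$ and $L:=\E[G\otimes X_l]\in\R^{d\times d_l}$. Then
\[
\bigl\|A_l^\top D_iE_lG-L^\top A_iX_i\bigr\|\le2h\,\|D_iD_lG\|.
\]
\end{lemma}

\begin{proof}
Let $U:=\phi(A_iX_i+A_lX_l)$ and $\psi:=E_l[(D_iU)X_l]$, a centered function of $X_i$. Apply the first inequality of \eqref{eq:lin} to $D_iU$ in the variable $X_l$, and then the second. This gives
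\[
\|\psi-A_l^\top D_iE_lG\|\le\sqrt R\,\|A_l^\top D_iD_lG\|\le h\|D_iD_lG\|.
\]
The Jacobian $\nabla_i\psi=E_l[X_l\otimes A_i^\top G]$ has mean $L^\top A_i$. Using \eqref{eq:lin} again, we get
\[
\|\psi-L^\top A_iX_i\|\le\sqrt R\,\bigl\|E_l[X_l\otimes A_i^\top D_iG]\bigr\|\le h\|D_iD_lG\|.
\]
Adding the two estimates proves the lemma.
\end{proof}

\subsection{Projection method of higher order and approximation of the score}\label{sub:score}

\begin{proposition}\label{prop:add}
Assume {\rm(A)}, $k\ge1$ and $\eps=h\sqrt k\le1/100$. Let $f$ be the gradient of a tame function on $\R^d$, and suppose that $\E[f(S)\cdot\nabla Q(S)]=0$ for all $Q\in\cP_{k+1}$. Then
\[
\|\Pi_{\rm add}f(S)\|\le(100\eps)^k\|f(S)\|.
\]
\end{proposition}

\begin{proof}
Define random tensors $F_{B,a}$, depending only on $X_B:=(X_i)_{i\in B}$, and numbers $x_{a,b}\ge0$ by
\[
F_B(\theta):=D_BE_{B^c}\Bigl[f(S)\prod_{m\notin B}e_m(\theta)\Bigr]=\sum_{a\ge0}F_{B,a}[\theta^{\otimes a}],\qquad
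x_{a,b}^2:=b!\sum_{|B|=b}\|F_{B,a}\|^2 .
\]
We have to bound $x_{0,1}=\|\Pi_{\rm add}f(S)\|$.

In Steps 1--3 we fix $a,b\ge0$ with $a+b+1\le k$, and $B$ ranges over the sets of size $b$. Put
\[
\alpha:=2hx_{a,b+1}+2h\sum_{r=0}^ah^rx_{a-r,b+2},\qquad\beta:=\sum_{r=1}^a(r+1)h^rx_{a-r,b+1},
\]
and, for $l\notin B$,
\[
M_{B,l}:=E_l[F_{B+l,a}\otimes X_l],\qquad M_B:=\sum_{l\notin B}M_{B,l}A_l^\top .
\]
We view $F_{B+l,a}$ as a $d$-vector, $M_{B,l}$ as a $d\times d_l$ matrix and $M_B$ as a $d\times d$ matrix, all with entries in the symmetric $a$-tensors. Transposes and matrix products do not act on these last $a$ indices.

\emph{Step 1. $F_{B+i,a}$ is almost linear in $X_i$.}
For distinct $i,l\notin B$, let
\[
G(\theta):=D_BE_{(B+i+l)^c}\Bigl[f(S)\prod_{m\notin B+i+l}e_m(\theta)\Bigr].
\]
Then $D_iD_lG=F_{B+i+l}$. Since $E_le_l=1$,
\[
F_{B+i}=D_iE_l[e_lG]=D_iE_lG+E_l[(e_l-1)F_{B+i+l}].
\]
Lemma \ref{lem:appell}, applied with the variables other than $X_l$ fixed, gives
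\begin{equation}\label{eq:untilt}
\|F_{B+i,a}-D_iE_lG_a\|\le\sum_{r=1}^ah^r\|F_{B+i+l,a-r}\|,
\end{equation}
and the same holds with $i$ and $l$ exchanged.

Fix $X_B$ and the values of the $a$ symmetric indices. Then $G_a$ is the gradient of a tame function evaluated at $A_iX_i+A_lX_l$, because it is a signed average of translates of $f$. So Lemma \ref{lem:pair} applies, with $L=E_l[D_lE_iG_a\otimes X_l]$. By \eqref{eq:lin}, the right-hand side of \eqref{eq:untilt} also bounds $\|L-M_{B,l}\|$. Hence
\[
\bigl\|A_l^\top F_{B+i,a}-M_{B,l}^\top A_iX_i\bigr\|\le2h\sum_{r=0}^ah^r\|F_{B+i+l,a-r}\|.
\]
For $l=i$ the left-hand side is at most $2h\|F_{B+i,a}\|$. The map $(v_l)\mapsto\sum_{l\notin B}A_lv_l$ is a contraction for the $\ell^2$ norm. Applying it, and then taking $\ell^2$ norms over $(B,i)$, we find
\begin{equation}\label{eq:step1}
\Bigl(b!\sum_B\sum_{i\notin B}\bigl\|\Sigma_BF_{B+i,a}-M_B^\top A_iX_i\bigr\|^2\Bigr)^{1/2}\le\alpha .
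\end{equation}
Since $\sum_{i\notin B}\|M_B^\top A_iX_i\|^2\le\|M_B\|^2$, this and \eqref{eq:SigmaB} imply
\begin{equation}\label{eq:step1b}
(1-\eps^2)x_{a,b+1}\le\alpha+\Bigl(b!\sum_B\|M_B\|^2\Bigr)^{1/2}.
\end{equation}

\emph{Step 2. Differentiation in the tilt.}
Since $E_l\nabla_\theta e_l=0$, the product rule gives
\[
\nabla_\theta F_B=\sum_{l\notin B}E_l[F_{B+l}\otimes\nabla_\theta e_l].
\]
The coefficient of degree $a$ on the left is $N_B:=(a+1)F_{B,a+1}$, where one of the symmetric indices serves as the column index. Thus
\[
N_B=M_B+\sum_{r=1}^a(r+1)\Sym\sum_{l\notin B}E_l[F_{B+l,a-r}\otimes e_{l,r+1}],
\]
where $\Sym$ acts on the $a$ indices other than the row and column indices. The second bound of Lemma \ref{lem:appell}, with $X_B$ fixed, yields
\begin{equation}\label{eq:step2}
\Bigl(b!\sum_B\|N_B-M_B\|^2\Bigr)^{1/2}\le\beta .
\end{equation}
Together with \eqref{eq:step1b}, this gives
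\begin{equation}\label{eq:step2b}
(1-\eps^2)x_{a,b+1}\le(a+1)x_{a+1,b}+\alpha+\beta .
\end{equation}

\emph{Step 3. The case $b=0$.}
Here $B=\emptyset$, and we write $M,N$ for the deterministic tensors $M_\emptyset,N_\emptyset$. The map $(g_i)\mapsto\sum_i\E[g_i\otimes A_iX_i]$ is a contraction by Lemma \ref{lem:appell}. Applying it to \eqref{eq:step1} gives $|M-M^\top|\le\alpha$. By \eqref{eq:step2}, $|N-N^\top|\le\alpha+2\beta$.

Now $N=(a+1)\E[f(S)\otimes e_{S,a+1}(S)]$. For a symmetric tensor $T$ of order $a+2\le k+1$, let $Q:=\langle T,e_{S,a+2}\rangle$. By \eqref{eq:appell} and the hypothesis on $f$,
\[
\langle N,T\rangle=(a+1)\E[f(S)\cdot\nabla Q(S)]=0 .
\]
So the full symmetrization of $N$ vanishes. Since $N$ is symmetric in its last $a+1$ indices, this symmetrization is the average of $N$ and the $a+1$ tensors obtained by exchanging the first index with another one. Each of these lies at distance $|N-N^\top|$ from $N$. Therefore
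\[
(a+1)x_{a+1,0}=|N|\le|N-N^\top|\le\alpha+2\beta .
\]
Combining this with \eqref{eq:step2b}, we obtain, whenever $a+b+1\le k$,
\begin{equation}\label{eq:rec}
(1-\eps^2)x_{a,b+1}\le\mathbf 1_{\{b\ge1\}}(a+1)x_{a+1,b}+2\alpha+3\beta .
\end{equation}

\emph{Step 4. A maximum principle.}
Let $w_{a,b}:=4^{-b}(32h)^{a+b}a!\,x_{a,b}$, and let $W$ be its maximum over the triangle $a\ge0$, $b\ge1$, $a+b\le k+1$. Put $\delta:=32\eps^2\le0.0032$. Using $a!\le k^r(a-r)!$ and $h\le0.01$, we deduce from \eqref{eq:rec} that
\[
(1-\eps^2)w_{a,b+1}\le\Bigl(\frac14+4h+\frac12\sum_{r\ge0}\delta^r+3\sum_{r\ge1}(r+1)\delta^r\Bigr)W\le0.82\,W
\]
for $a+b+1\le k$. Hence the maximum is attained on the side $a+b=k+1$. The inequality $w_{0,1}\le W$ now gives
\begin{equation}\label{eq:max}
x_{0,1}\le(32h)^k\max\{a!\,x_{a,b}:\ a+b=k+1,\ b\ge1\}.
\end{equation}

\emph{Step 5. The boundary values.}
Let $a+b=k+1$, $|B|=b\ge1$ and $Y:=\sum_{i\notin B}A_iX_i$. Then $F_{B,a}=D_BE_{B^c}[f(S)\otimes e_{Y,a}(Y)]$. Each monomial of $e_{Y,a}(Y)$ involves at most $a$ of the $X_i$. So only the components $\Pi_{B'}f(S)$ with $B'\supset B$ and $|B'|\le k+1$ contribute to $F_{B,a}$. By \eqref{eq:appell} and Lemma \ref{lem:parseval}, $\|\langle T,e_{Y,a}(Y)\rangle\|^2\le2^a|T|^2/a!$ for symmetric $T$. By duality,
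\[
\|F_{B,a}\|^2\le\frac{2^a}{a!}\sum_{B'\supset B,\ |B'|\le k+1}\|\Pi_{B'}f(S)\|^2 .
\]
Each such $B'$ has at most $(k+1)^b/b!$ subsets of size $b$. Consequently,
\[
(a!\,x_{a,b})^2\le2^aa!\,(k+1)^b\|f(S)\|^2\le2^k(k+1)^{k+1}\|f(S)\|^2\le(8k)^k\|f(S)\|^2 .
\]
Inserting this in \eqref{eq:max} completes the proof, since $32\sqrt8<100$.
\end{proof}

\begin{proposition}\label{prop:score}
Assume {\rm(A)} and $\bar J:=\sum_i\|A_i\|_\op^2J(X_i)<\infty$. Then $J(S)\le\bar J$. If $k\ge1$ and $\eps=h\sqrt k\le1/100$, then
\[
\inf_{Q\in\cP_{k+1}}\|V_S-\nabla Q(S)\|^2\le(100\eps)^{2k}\bar J .
\]
\end{proposition}

\begin{proof}
First replace each $X_i$ by $X_i(t)$ with $t>0$. This does not increase $\bar J$, and it makes $\log p_S$ tame. For a tame vector field $f$, \eqref{eq:ibp} gives
\[
\E[V_S\cdot f(S)]=\E[S\cdot f(S)-\operatorname{div}f(S)]=\sum_i\E[A_iV_{X_i}\cdot f(S)]\le\bar J^{1/2}\|\Pi_{\rm add}f(S)\|.
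\]
The choice $f(S)=V_S$ shows that $J(S)\le\bar J$. Next take $f(S)=V_S-\nabla Q(S)$ with $Q$ attaining the infimum. Then $f$ satisfies the hypotheses of Proposition \ref{prop:add}, and
\[
\|f(S)\|^2=\E[V_S\cdot f(S)]\le\bar J^{1/2}(100\eps)^k\|f(S)\|.
\]
This proves the claim for $t>0$.

To let $t\downarrow0$, write the infimum as $J(S)-J_k(S)$, where
\begin{equation}\label{eq:Jk}
J_k(S):=\sup_{Q\in\cP_{k+1}}\bigl\{2\,\E[V_S\cdot\nabla Q(S)]-\|\nabla Q(S)\|^2\bigr\}.
\end{equation}
By \eqref{eq:ibp}, $J_k(S)$ depends only on finitely many moments of $S$. It does so continuously, because the quadratic form is positive definite on $\nabla\cP_{k+1}$ by Lemma \ref{lem:parseval}. Since $J(S(t))\to J(S)$, both inequalities pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}\label{sub:thm1}
Suppose first that all $J(X_i)$ are finite. Proposition \ref{prop:score}, with $k-1$ in place of $k$, gives
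\[
J_{k-1}(S)\le J(S)\le J_{k-1}(S)+(100\eps)^{2k-2}\bar J .
\]
Write $Q\in\cP_k$ as $\sum_{j=0}^k\langle T_j,e_{S,j}\rangle$, where the symmetric tensors $T_j=\E\nabla^jQ(S)$ are arbitrary. By \eqref{eq:appell} and \eqref{eq:scorecum},
\[
\E[V_S\cdot\nabla Q(S)]=\sum_{j=3}^k\frac{\langle\kappa_j(S),T_j\rangle}{(j-1)!}.
\]
By Lemma \ref{lem:parseval}, $\|\nabla Q(S)\|^2$ lies between the values of $\sum_{j=1}^k\lambda^{2j-2}|T_j|^2/(j-1)!$ at $\lambda=1-2\eps$ and at $\lambda=1+\eps$. Maximizing over each $T_j$ in \eqref{eq:Jk}, we get
\[
\sum_{j=3}^k(1+\eps)^{2-2j}\frac{|\kappa_j(S)|^2}{(j-1)!}\le J_{k-1}(S)\le\sum_{j=3}^k(1-2\eps)^{2-2j}\frac{|\kappa_j(S)|^2}{(j-1)!}.
\]
We have $2j-2\le4(j-2)$ for $j\ge3$. Also $(1+\eps)^{-4}\ge1-9\eps$ and $(1-2\eps)^{-4}\le1+9\eps$. This proves the bounds for $J$ in the finite case.

In general, apply them to the vectors $X_i(t)$, $t>0$. Letting $t\downarrow0$ gives the statement for $J$. Integrating over $t>0$ gives the statement for the entropy, by \eqref{eq:debruijn} and the identity
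\[
\int_0^\infty\frac{|\kappa_j(S(t))|^2}{(j-1)!}\dd t=\frac{|\kappa_j(S)|^2}{2\,j!}.
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:exp}}\label{sub:thm2}
Assume until the last step that $J:=J(X_1)<\infty$. Fix $k\ge1$. We treat $\zeta=n^{-1/2}$ as a formal variable. Set $\zeta_0:=1/(100\sqrt{Rk})$, and for a tensor-valued polynomial in $\zeta$ put
\[
\Bigl\|\sum_m\zeta^mU_m\Bigr\|_*:=\sum_m\zeta_0^m|U_m| .
\]

\emph{Step 1. Formal solution of the projection equations.}
Let $\Psi$ be given by \eqref{eq:Psi} with $X=X_1$, and let $\Psi_\zeta(\theta,\eta):=\zeta^{-2}\Psi(\zeta\theta,\zeta\eta)$. Its coefficients are $\zeta^{r+l-2}\Psi_{r,l}$, and $\Psi_{1,1}=I_d$. Let $\Gamma_{a,l}$ be the coefficient of $e^{\Psi_\zeta}$ of degree $a$ in $\theta$ and $l$ in $\eta$, regarded as an operator from symmetric $l$-tensors to symmetric $a$-tensors. It is a polynomial in $\zeta$ with the parity of $a+l$. It is divisible by $\zeta^{|a-l|}$, because $r+l-2\ge|r-l|$ for $r,l\ge1$. At $\zeta=0$ it equals $\mathbf 1_{\{a=l\}}\mathrm{Id}/a!$.

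Put $v_0=v_1=0$ and $v_a:=\zeta^{a-1}\kappa_{a+1}/a!$ for $a\ge2$. We look for polynomials $T_0,\dots,T_k$ in $\zeta$ of degree less than $k$, where $T_l$ has one vector index and $l$ symmetric indices, such that
\begin{equation}\label{eq:normal}
\sum_{l=0}^k\Gamma_{a,l}T_l\equiv v_a\pmod{\zeta^k},\qquad0\le a\le k .
\end{equation}
The system is diagonal at $\zeta=0$. So it is solved by the iteration
\[
T_a\mapsto a!\Bigl(v_a-\sum_l\bigl(\Gamma_{a,l}-\Gamma_{a,l}|_{\zeta=0}\bigr)T_l\Bigr)\pmod{\zeta^k},
\]
started from zero. The iteration shows that $T_a$ vanishes at $\zeta=0$, has the parity of $a-1$, and is $O(\zeta^{a-1})$. Its coefficients are polynomials in the cumulants.

Set $T_l:=0$ for $l>k$ and
\[
H_{a,b}:=\sum_{l\ge0}\Gamma_{a,l}T_{b+l},\qquad a,b\ge0,
\]
where $\Gamma_{a,l}$ acts on $l$ of the symmetric indices. Then $H_{0,b}=T_b$, the left-hand side of \eqref{eq:normal} is $H_{a,0}$, and $H_{a,b}=O(\zeta^{a+b-1})$.

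\emph{Step 2. Bounds on the coefficients.}
Comparing coefficients in $\nabla_\theta e^{\Psi_\zeta}=e^{\Psi_\zeta}\nabla_\theta\Psi_\zeta$ gives
\[
(a+1)H_{a+1,b}=H_{a,b+1}+{\sum}'\,r\,\zeta^{r+l-2}\Sym\bigl(\Psi_{r,l}H_{a+1-r,b+l}\bigr).
\]
Here $\sum'$ runs over $1\le r\le a+1$ and $l\ge1$ with $(r,l)\ne(1,1)$. The operator $\Psi_{r,l}$ acts on $l$ of the $b+l$ indices, and $\Sym$ acts on the $a$ indices contracted with $\theta$. Let
\[
u_{a,b}:=a!\,k^{-(a+b)/2}\|H_{a,b}\|_*,\qquad\tau:=3\zeta_0\sqrt{Rk}=0.03 .
\]
For $a\le k$, Lemma \ref{lem:cum} and the bound $a!\le k^{r-1}(a+1-r)!$ yield
\begin{equation}\label{eq:u}
|u_{a+1,b}-u_{a,b+1}|\le3{\sum}'\,r\,\tau^{r+l-2}u_{a+1-r,b+l}.
\end{equation}
The same inequality holds for the numbers $\bar u_{a,b}$ obtained after deleting from $H_{a,b}$ all powers $\zeta^m$ with $m\ge k$. These numbers vanish when $a+b>k$.

Let $\bar W:=\max_{a,b}2^{-b}\bar u_{a,b}$. By \eqref{eq:u},
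\[
2^{-b-1}\bar u_{a,b+1}\le\Bigl(\frac12+\frac3{(1-\tau)^2(1-2\tau)}-3\Bigr)\bar W\le0.9\,\bar W .
\]
So the maximum is attained at $b=0$. By \eqref{eq:normal} and Lemma \ref{lem:cum}, $\bar u_{0,0}=\bar u_{1,0}=0$, and for $2\le a\le k$,
\[
\bar u_{a,0}=a!\,k^{-a/2}\|v_a\|_*\le a!\,k^{-a+1/2}\sqrt J\le\sqrt J .
\]
Hence $u_{0,b}=\bar u_{0,b}\le2^k\sqrt J$ for all $b$. We now use \eqref{eq:u} in the other direction. Since $3(1-\tau)^{-3}-3\le1$, induction on $a$ gives $u_{a,b}\le2^{a+k}\sqrt J$ for $a\le k$. In summary, for $a\le k$,
\begin{equation}\label{eq:coef}
\|T_a\|_*\le2^kk^{a/2}\sqrt J,\qquad\max\{\|H_{a,0}\|_*,\|v_a\|_*\}\le\frac{4^kk^{a/2}}{a!}\sqrt J .
\end{equation}

\emph{Step 3. Comparison with the score.}
Let $n\ge\zeta_0^{-2}=10^4Rk$, and evaluate everything at $\zeta=n^{-1/2}$. Put $q:=\sum_{a\le k}T_a[e_{Z_n,a}(Z_n)]$. For this value of $\zeta$, the function $\Psi_\zeta$ is \eqref{eq:Psi} for $X=Z_n$. Thus $\Gamma_{a,l}=\E[e_{Z_n,a}(Z_n)\otimes e_{Z_n,l}(Z_n)]$, and with \eqref{eq:scorecum} we get
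\[
\E[q\otimes e_{Z_n,a}(Z_n)]=H_{a,0},\qquad\E[V_{Z_n}\otimes e_{Z_n,a}(Z_n)]=v_a .
\]
It follows that
\begin{equation}\label{eq:split}
J(Z_n)=\Theta(\zeta)+\|V_{Z_n}-q\|^2,\qquad\Theta:=\sum_{a=0}^k\langle T_a,2v_a-H_{a,0}\rangle .
\end{equation}
The polynomial $\Theta$ is even and vanishes at $0$, say $\Theta(\zeta)=\sum_{j\ge1}\tilde c_j\zeta^{2j}$. By \eqref{eq:coef}, $\|\Theta\|_*\le3(8e)^kJ$. So the terms with $j\ge k$ contribute at most $C^k(\zeta/\zeta_0)^{2k}J$ in absolute value.

Split $V_{Z_n}-q$ into its projection onto the polynomial vector fields of degree at most $k$ in $Z_n$, and the orthogonal remainder. By Proposition \ref{prop:score}, the remainder has squared norm at most $(\zeta/\zeta_0)^{2k}J$. By the lower bound in Lemma \ref{lem:parseval} and duality, the projection has squared norm at most
\[
\sum_{a=0}^k2^aa!\,|v_a-H_{a,0}|^2\le C^k(\zeta/\zeta_0)^{2k}J .
\]
Here we used \eqref{eq:coef} and the divisibility of $v_a-H_{a,0}$ by $\zeta^k$. Inserting these estimates in \eqref{eq:split}, we obtain
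\begin{equation}\label{eq:Jexp}
\Bigl|J(Z_n)-\sum_{j=1}^{k-1}\frac{\tilde c_j}{n^j}\Bigr|\le\Bigl(\frac{CRk}n\Bigr)^kJ
\end{equation}
for $n\ge10^4Rk$.

\emph{Step 4. Conclusion.}
Letting $n\to\infty$ in \eqref{eq:Jexp} shows that $\tilde c_j$ is the same for all $k>j$. Comparing the cases $k=j$ and $k=j+1$ shows that $|\tilde c_j|\le(CRj)^jJ$. Since also $J(Z_n)\le J$, the bound \eqref{eq:Jexp} extends to $n<10^4Rk$ with a larger $C$. This proves the statement for $J$.

If only the entropy is finite, apply \eqref{eq:Jexp} to the vectors $X_i(t)$ and integrate over $t>0$. By \eqref{eq:debruijn}, this gives the theorem with
\[
c_j:=\int_0^\infty\tilde c_j(X_1(t))\dd t .
\]
This is a polynomial in the cumulants of $X_1$, since $\kappa_m(X_1(t))=e^{-mt}\kappa_m$ for $m\ge3$. The value of $c_1$ follows from \eqref{eq:iid} with $k=3$.\qed

\begin{example}\label{ex:gamma}
Let $X_1$ have independent centered standard exponential coordinates, so that $C_P(X_1)=4$. The formula for the entropy of the gamma distribution gives
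\[
\frac1d\Ent(Z_n\mid Z)=\frac12\log(2\pi en)-n-\log\Gamma(n)+(n-1)\frac{\Gamma'(n)}{\Gamma(n)} .
\]
By Stirling's series, $c_k=d\,\mathsf B_k/k$ for even $k$, where $\mathsf B_k$ is the Bernoulli number. Since $|\mathsf B_k|\ge2\,k!/(2\pi)^k$, we have $|c_k|\ge(k/C)^k\Ent(X_1\mid Z)$. So the factor $k^k$ in Theorem \ref{thm:exp} is necessary.
\end{example}

\subsection{Proof of the corollaries}\label{sub:cor}
We first show that a large entropy forces near singularity.

\begin{lemma}\label{lem:tv}
If $Y$ is isotropic and $C_P(Y)\le R$, then
\[
1-\TV(Y,Z)\le\frac{5R}{\Ent(Y(1)\mid Z)} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(t):=\Ent(Y(t)\mid Z)$, and assume that $\mathcal E(1)>0$. For $0<t\le1$, let $\ell_t:=\log(p_{Y(t)}/p_Z)$. The variable $\ell_t(Y(t))$ has mean $\mathcal E(t)$ and variance at most $RJ(Y(t))$. Moreover, $\E e^{\ell_t(Z)}=1$. Applying the inequalities of Chebyshev and Markov to the set $\{\ell_t\ge\mathcal E(t)/2\}$, we get
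\[
1-\TV(Y,Z)\le1-\TV(Y(t),Z)\le\frac{4RJ(Y(t))}{\mathcal E(t)^2}+e^{-\mathcal E(t)/2}.
\]
By \eqref{eq:debruijn}, $J(Y(t))/\mathcal E(t)^2$ is the derivative of $1/\mathcal E(t)$. Also $e^{-\mathcal E(t)/2}\le1/\mathcal E(1)$. Integrating over $t\in(0,1)$ proves the lemma.
\end{proof}

By tensorization $C_P(Z_n)\le R$, so the lemma applies to $Y=Z_n$.

\begin{proof}[Proof of Corollary \ref{cor:size}]
We have $10^4Rk/n\le e^{-2}$ and $\Ent(X_1\mid Z)\le e^{k-3}$. So the last term in \eqref{eq:iid} is at most $CR/n$. If $n\ge3n_*$, the sum before it is at most $Cn_*/n$, and Pinsker's inequality gives the upper bound. If $n<3n_*$, the upper bound is trivial.

For the lower bound, apply \eqref{eq:iid} to the vectors $X_i(1)$, and keep only an index $j$ at which $n_*$ is attained. Since $2j\le6(j-2)$,
\[
\Ent(Z_n(1)\mid Z)\ge\frac12\Bigl(\frac{n_*}{2e^6n}\Bigr)^{j-2}.
\]
If $n_*\ge2e^6n$, this is at least $n_*/(4e^6n)$, and we conclude by Lemma \ref{lem:tv}. Otherwise the lower bound is trivial.
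\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profile}]
Fix an integer $k\ge\max\{K+2,3\}$, and let $\sigma_n^2:=\sum_{j=3}^k|\kappa_j(Z_n)|^2/j!$. By \eqref{eq:iid},
\[
\Ent(Z_n\mid Z)=\bigl(\tfrac12+o(1)\bigr)\sigma_n^2+o(1).
\]
Passing to a subsequence, we may assume that each term of $\sigma_n^2$ converges in $[0,\infty]$, and we write $\sigma:=\lim\sigma_n$. If $\sigma=\infty$, then $\Ent(Z_n(1)\mid Z)\to\infty$ by \eqref{eq:iid}, and Lemma \ref{lem:tv} gives the claim.

Suppose that $\sigma<\infty$, and let $Q:=\sum_{j=3}^k\langle\kappa_j(Z_n),e_{Z,j}\rangle$. The $j$-th term of $Q(Z)$ belongs to the $j$-th Wiener chaos and has variance $|\kappa_j(Z_n)|^2/j!$. By Lemma \ref{lem:cum}, the tensor $\kappa_j(Z_n)=n^{1-j/2}\kappa_j$ has operator norm $O(n^{-1/2})$ for every splitting of its indices into two nonempty groups. Its Euclidean norm is bounded. So its contractions with itself over $1,\dots,j-1$ indices tend to zero. Elements of chaoses of fixed distinct orders, with converging variances and vanishing contractions, converge jointly to independent Gaussian variables \cite{NP05,PT05}. Hence $Q(Z)$ converges in law to $\sigma\xi$, where $\xi\sim\mathcal N(0,1)$.

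The tensors $\E e_{Z,j}(Z_n)$ are the coefficients of $\exp(\Lambda_{Z_n}(\theta)-|\theta|^2/2)$. They are therefore bounded for $j\le k$. For $j\ge3$, they differ from $\kappa_j(Z_n)/j!$ by a combination of symmetrized tensor products of at least two cumulants of order three or more. The pairing of such a product with $\kappa_j(Z_n)$ is $O(n^{-1/2})$, by the operator norm bound. Thus $\E Q(Z_n)\to\sigma^2$. By \eqref{eq:appell}, the tensors $\E\nabla^jQ(Z_n)$ are bounded too. So $\E Q(Z_n)^2$ is bounded, by Lemma \ref{lem:parseval}.

For $m>0$, let $[x]_m:=\max\{-m,\min\{x,m\}\}$, and let $Y_m$ have density proportional to $e^{[Q]_m}p_Z$. The relative entropy of $Z_n$ with respect to $Y_m$ equals
\[
\Ent(Z_n\mid Z)-\E[Q(Z_n)]_m+\log\E e^{[Q(Z)]_m}.
\]
Its upper limit as $n\to\infty$ is at most $\frac12\sigma^2-\sigma^2+O(1/m)+\log\E e^{[\sigma\xi]_m}$, which tends to $0$ as $m\to\infty$. By Pinsker's inequality,
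\[
\lim_{n\to\infty}\TV(Z_n,Z)=\lim_{m\to\infty}\lim_{n\to\infty}\TV(Y_m,Z)=\frac12\E\bigl|e^{\sigma\xi-\sigma^2/2}-1\bigr|=2\Phi(\sigma/2)-1 .
\]
Since $\Ent(Z_n\mid Z)\to\sigma^2/2$, this is the claim.
\end{proof}

\end{document}
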